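\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbf S}
\newcommand{\vN}{\mathcal N}
\newcommand{\vE}{\mathcal E}
\newcommand{\vK}{\mathcal K}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Counting complex eigenvalues]{Counting the eigenvalues of non-selfadjoint Schr\"odinger operators with an arbitrary threshold singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta+V$ on $\bR^n$, $n\ge2$, for complex potentials with a real tail $q(\theta)/r^2$, possibly zero. If the rest of the potential is $O(e^{-c\sqrt r})$, we prove that there are finitely many eigenvalues, in every dimension and with no hypothesis at zero energy. If it is only $O(r^{-\rho})$, $\rho>2$, we count the eigenvalues which a small dissipative term creates from a zero eigenvalue and zero resonances of any multiplicities. Eigenfunctions and resonant states of order $\nu>1/2$ give one eigenvalue each, and resonant states of order $\nu<1/2$ give none. The usual three-dimensional resonance has order $1/2$. For $\rho>3$ it is governed by an explicit second order coefficient, which can have either sign.
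\end{abstract}

\maketitle

\section{Introduction}

Let $H=-\Delta+V$ act in $L^2(\bR^n)$, $n\ge2$, with $V$ complex-valued. Every potential in this paper is supposed to satisfy
\begin{equation}\label{loc}
V \text{ is $-\Delta$-compact and } V\in L^p_{\rm loc},
\end{equation}
where $p=n/2$ if $n\ge3$ and $p>1$ if $n=2$. The spectrum of $H$ in $\bC\setminus[0,\infty[$ is then discrete. By the \emph{number of eigenvalues} of $H$ we mean the total algebraic multiplicity of this part of the spectrum. We ask when this number is finite, and what it is when $\Im V$ is small.

Pavlov \cite{P1,P2} proved finiteness on the half-line and in $\bR^3$ when $V=O(e^{-c\sqrt{|x|}})$, and showed that the exponent $1/2$ cannot be lowered. For exponentially decaying potentials, finiteness is classical in dimensions up to three (see the references in \cite{FLS}), and Frank, Laptev and Safronov \cite{FLS} bounded the number of eigenvalues in all odd dimensions. Their restriction on the dimension comes from the branch point of the free resolvent at zero. Quantitative forms of Pavlov's theorem for Jacobi matrices are given in \cite{BFV}, and further examples of accumulation in \cite{Bo}. Wang \cite{W09,W11} considered potentials with an inverse-square tail and proved that eigenvalues do not accumulate at zero if zero is a regular point of $H$.

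Write $x=r\theta$ and $a=(n-2)/2$. Let $q$ be a real continuous function on $\bS^{n-1}$ with
\begin{equation}\label{hardy}
-\Delta_{\bS^{n-1}}+q\ge-a^2 .
\end{equation}
In contrast with \cite{W09}, the lowest eigenvalue may equal $-a^2$, so $q=0$ is allowed when $n=2$.

\begin{theorem}\label{thA}
Let $n\ge2$. Assume \eqref{loc}, \eqref{hardy} and, for some $c>0$,
\[
V(x)=\frac{q(\theta)}{r^2}+O(e^{-c\sqrt r}),\qquad r\to\infty .
\]
Then the number of eigenvalues of $H$ is finite.
\end{theorem}

Nothing is assumed about the sign or size of $\Im V$, or about zero energy. To our knowledge the theorem is new in even dimensions already for $q=0$, and in all dimensions for general $q$. It gives no explicit bound. It becomes false if $\sqrt r$ is replaced by $r^\beta$ with $\beta<1/2$; see Remark \ref{pav}. In particular, the non-accumulation at positive energies stated for short-range potentials in \cite[Theorem 1.1(a)]{W09} does not hold.

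We turn to the second question. Let $V_1,V_2$ be real, satisfy \eqref{loc}, and
\begin{equation}\label{dec}
V_1=\frac{q(\theta)}{r^2}+O(r^{-\rho}),\quad V_2=O(r^{-\rho})\quad (r\to\infty),\qquad \rho>2 .
\end{equation}
We call $V_2$ \emph{dissipative} if $V_2\ge0$ and $V_2>0$ on some nonempty open set. Put $H_1=-\Delta+V_1$ and let $N(\la)$ be the number of eigenvalues of $H(\la)=H_1-i\la V_2$. Let $N_-$ be the number of negative eigenvalues of $H_1$, and $N_1=N_-+\dim\ker H_1$.

For real couplings, the emergence of eigenvalues from the threshold has been studied at length; see \cite{KS}, and \cite{CDG,Go} for recent work. For complex couplings, the case $V_1=0$, $n\le2$, is treated in \cite{Ga,BHSW}. The result closest to ours is \cite[Theorem 1.2]{W09} (see also \cite{W11}). It states that $N(\la)=N_1+k$, where $k\le1$ is the multiplicity of the zero resonance. It requires $n\ge3$ and $\rho>3$, a single possible order of resonance, and that zero be not both an eigenvalue and a resonance. When there is a resonance, it also requires that the order lie in $[1/2,1]$ and that a sign condition hold. The simultaneous case and multiple resonances are left open there.

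For a function $u$ set $u^\sharp(t)=e^{at}u(e^t\,\cdot)\in L^2(\bS^{n-1})$. For $0\le\nu\le1$ let
\[
\vN_\nu=\{u\in H^2_{\rm loc}:\ H_1u=0,\ \|u^\sharp(t)\|=O(e^{-\nu t})\text{ as }t\to+\infty\},
\]
and define $\vN_\nu^+$ likewise with $o$ in place of $O$. Following the classification of \cite{W06}, we call $k_\nu=\dim\vN_\nu/\vN_\nu^+$ the \emph{multiplicity of the resonance of order $\nu$}. We shall see that $k_\nu=0$ unless $\nu$ lies in the discrete set
\[
\sigma_\infty=\{\nu\ge0:\ \nu^2-a^2\in\sigma(-\Delta_{\bS^{n-1}}+q)\}.
\]

If $n=3$ and $q=0$, the only possible order is $1/2$, and $k_{1/2}\le1$. Suppose that $k_{1/2}=1$, $\rho>3$ and $V_2$ is dissipative. Put $Y_0=(4\pi)^{-1/2}$. Let $\phi$ be the real resonant state such that $r\phi\to Y_0$ and $\int V_2\phi u=0$ for all $u\in\ker H_1$, and let $b=\int V_2\phi^2$. We show in Section 5 that
\begin{equation}\label{corr}
H_1w=V_2\phi,\qquad w=-bY_0+o(1/r)
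\end{equation}
has a real solution, unique modulo $\ker H_1$. Define
\begin{equation}\label{Theta}
\Theta=-\frac{b^2}{8\pi}\iint|x-y|\,(V_1\phi)(x)\,(V_1\phi)(y)\,dx\,dy-\int V_2\phi w .
\end{equation}

\begin{theorem}\label{thB}
Let $n\ge2$. Assume \eqref{loc}--\eqref{dec} with $V_2$ dissipative. The following holds for all sufficiently small $\la>0$.

{\rm(a)} If $k_{1/2}=0$, then
\begin{equation}\label{count}
N(\la)=N_1+\sum_{1/2<\nu\le1}k_\nu .
\end{equation}
If $k_{1/2}\ne0$, the right side is a lower bound for $N(\la)$.

{\rm(b)} Let $n=3$, $q=0$, $\rho>3$ and $k_{1/2}=1$; zero may also be an eigenvalue of $H_1$. Then
\[
N(\la)=N_1+1\ \text{ if }\Theta>0,\qquad N(\la)=N_1\ \text{ if }\Theta<0 .
\]
In the first case the additional eigenvalue is $b^2\la^2-2ib\Theta\la^3+o(\la^3)$. Both cases occur with $V_1,V_2\in C_0^\infty$.
\end{theorem}

\begin{cor}
Let $n\ge2$, $n\ne3$, and let $V_1,V_2=O(r^{-\rho})$, $\rho>2$, with $V_2$ dissipative. Then $N(\la)=N_1+k_1$ for small $\la>0$.
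\end{cor}

Indeed, here $\sigma_\infty=\{a,a+1,\dots\}$. In the plane, each $p$-wave resonance thus gives an eigenvalue, and the $s$-wave resonance gives none.

Away from the order $1/2$, part (a) removes all the restrictions of \cite[Theorem 1.2]{W09} listed above. At the order $1/2$, part (b) corrects that statement: Remark \ref{ex} gives potentials which satisfy its hypotheses but have $N(\la)=N_1$. We do not determine $N(\la)$ when $\Theta=0$, or when $k_{1/2}\neq0$ outside the setting of (b).

The paper is organized as follows. Section 2 describes the zero-energy states and bounds the size of the eigenvalues. Theorem \ref{thA} is proved in Section 3 from a uniqueness theorem on the Riemann surface of the logarithm. In Section 4 we treat general complex perturbations and deduce Theorem \ref{thB}(a). Part (b) is proved in Section 5. The appendix contains the properties of the model resolvent that we use.

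\medskip
\noindent{\bf Notation.} The pairing $(f,g)=\int fg$ is \emph{bilinear}, and ${}^t$ is the corresponding transpose. We write $L^{2,s}=\w x^{-s}L^2$, with norm $\|\cdot\|_s$, and $H^{2,s}=\w x^{-s}H^2$. The spectral parameter is $z=-\ka^2$, $\Re\ka>0$, and $D(\delta)=\{|\ka|<\delta,\ \Re\ka>0\}$.

$P$ is the Friedrichs extension of $-\Delta+q/r^2$ from $C_0^\infty(\bR^n\setminus0)$, and $R_0(\ka)=(P+\ka^2)^{-1}$. The operators $\Pi$ and $G(\ka)$ are defined in the appendix.

Fix $R\ge3$ such that the decay assumptions hold for $r\ge R$. Fix smooth cutoffs with $\chi(r)=0$ for $r\le R$, $\chi(r)=1$ for $r\ge R+1$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty[$. With $W=V_1-q/r^2$ (in Section 3, $W=V-q/r^2$) put $L=[-\Delta,\chi]-\chi W$. Then
\begin{equation}\label{L}
P\chi u=\chi(P+W)u+Lu .
\end{equation}

\section{Zero energy and high energy}

Under \eqref{dec}, fix $\ep>0$ so small that $2+4\ep<\rho$ and that distinct points of $(\sigma_\infty\cup\{0,1\})\cap[0,2]$ are more than $4\ep$ apart. Put $s=1+2\ep$, so $s<3/2$. Since $2s<\rho$, the map $L:H^{2,-s}\to L^{2,s}$ is compact. Since $V_1$ has relative bound zero,
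\begin{equation}\label{ell}
\|u\|_{H^{2,-s}}\le C(\|H_1u\|_{-s}+\|u\|_{-s}).
\end{equation}
The next lemma is of a known type (cf.\ \cite{W06}). We prove it in the form needed here.

\begin{lemma}\label{asym}
Let $u\in H^2_{\rm loc}$ solve $H_1u=0$ for large $r$, with $u^\sharp$ bounded as $t\to+\infty$. Then
\begin{equation}\label{prof}
u^\sharp(t)=e^{-\nu t}Y+O(e^{-(\nu+4\ep)t}),
\end{equation}
and this expansion may be differentiated once. Here either $\nu\in\sigma_\infty\cap[0,1]$ and $Y\ne0$ is an eigenfunction of $-\Delta_{\bS^{n-1}}+q$ with eigenvalue $\nu^2-a^2$, or $\nu=1$ and $Y=0$. The space $\vN:=\vN_0$ has finite dimension, and $\vN_1^+=\ker H_1$.
\end{lemma}

\begin{proof}
The function $v=(\chi u)^\sharp$ vanishes for $t\le0$. Its components along the angular eigenspaces solve $-v_\nu''+\nu^2v_\nu=F_\nu$, where $\|F(t)\|\le Ce^{-(\rho-2)t}\|v(t)\|$ for large $t$. As $v$ is bounded, $v_\nu=(2\nu)^{-1}e^{-\nu|\cdot|}*F_\nu$ for $\nu>0$, and $v_0(t)=\int_0^\infty\min(t,t')F_0(t')dt'$ for $t>0$. In other words, $\chi u=G(0)P\chi u$.

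Suppose that $v=O(e^{-\beta t})$ with $\beta\ge0$, and let $\gamma\in\,]\beta,\beta+\rho-2[\,\setminus\sigma_\infty$. The convolution formula shows that the sum of the components with $\nu>\gamma$ is $O(e^{-\gamma t})$, together with its derivative. For the finitely many $\nu<\gamma$,
\[
v_\nu(t)=e^{-\nu t}Y_\nu-\int_t^\infty\frac{\sinh\nu(t'-t)}{\nu}F_\nu(t')\,dt',
\]
where the quotient means $t'-t$ if $\nu=0$. The integral and its derivative are $O(e^{-\gamma t})$.

Start from $\beta=0$ and iterate. After finitely many steps, either a first nonzero $Y_\nu$ with $\nu\le1$ appears, or $v=o(e^{-t})$; in the latter case put $\nu=1$. One more step, with $\beta=\nu$ and $\gamma=\nu+4\ep$, gives \eqref{prof}.

By the trace theorem $\ker H_1\subset\vN$, and by \eqref{prof} an element of $\vN$ is in $L^2$ exactly when $Y=0$. Finally, $u=(1-\chi)u+G(0)Lu$ for $u\in\vN$. By \eqref{ell}, the unit ball of $\vN$ in $L^{2,-s}$ is therefore precompact.
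\end{proof}

\begin{lemma}\label{high}
Let $v=v_1+C\w x^{-1}$, where $0\le v_1\in L^{2p}$ has compact support. The eigenvalues in $\bC\setminus[0,\infty[$ of all operators $-\Delta+V$ with $|V|\le v^2$ lie in one bounded set.
\end{lemma}

\begin{proof}
Put $R_z=(-\Delta-z)^{-1}$. At an eigenvalue, $\|vR_zv\|\ge1$. We may take $p\le3/2$ if $n=2$. For $|z|\ge1$, $R_z$ is uniformly bounded from $L^{2p/(p+1)}$ to $L^{2p/(p-1)}$ \cite{KRS,Fr}, and $\w x^{-1}R_z\w x^{-1}$ has norm $O(|z|^{(j-1)/2})$ from $L^2$ to $H^j$, $j=0,1$ \cite{Ag}. By the H\"older and Sobolev inequalities, $vR_zv$ depends continuously on $v_1\in L^{2p}$ with fixed support, uniformly in $|z|\ge1$. It tends to zero as $|z|\to\infty$ when $v_1$ is bounded, and hence for every $v_1$.
\end{proof}

\section{Finiteness under Pavlov's condition}

Pavlov's proof rests on the fact that a holomorphic function of Gevrey class two in a half-disc cannot be flat at a point of the diameter unless it vanishes. Here the relevant determinant is not smooth at $\ka=0$: its expansion contains logarithms and the powers $\ka^{2\nu}$, $\nu\in\sigma_\infty$. We replace Gevrey regularity by approximation on the Riemann surface $\Lambda$ of the logarithm. The idea of obtaining uniqueness for power-logarithmic expansions from large domains of $\Lambda$ comes from Ilyashenko's work on the Dulac problem \cite{Il}.

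\begin{lemma}\label{qa}
Let $0<\delta\le e^{-3}$ and
\[
\Omega_l=\{\tau\in\Lambda:\ |\tau|<\delta,\ |\tau\ln\tau|<\delta/l\},\qquad l=1,2,\dots
\]
Regard $D(\delta)$ as the part of $\Lambda$ where $|\tau|<\delta$, $|\arg\tau|<\pi/2$. Let $F_l$ be holomorphic on $D(\delta)\cup\Omega_l$ with $|F_l|\le Ce^{-cl}$, $c>0$, and let $F=\sum F_l$ on $D(\delta)$. If $F(\tau)=O(\tau^N)$ as $\tau\to0_+$ for every $N$, then $F=0$.
\end{lemma}

\begin{proof}
Put $y=-\ln\tau$ and $\zeta=y-\ln y$, so that $e^{-\Re\zeta}=|\tau\ln\tau|$. On the half-plane $\Re y>\ln(1/\delta)$ we have $|\zeta|\ge1$, and $y\mapsto\zeta$ is injective because its derivative has positive real part. If $\Re\zeta>\ln(1/\delta)$, then $y\mapsto\zeta+\ln y$ is a contraction of $\{\Re y\ge\Re\zeta\}$. Hence $\zeta$ maps $\Omega_l$ conformally onto the half-plane $\Re\zeta>a_l:=\ln(l/\delta)$.

Let $\Phi_l=F_l/\zeta^2$. By Laplace inversion,
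\[
\Phi_l=\int_0^\infty g_l(t)e^{-t\zeta}dt\quad(\Re\zeta>a_l),\qquad |g_l(t)|\le Ce^{-cl}e^{a_lt},
\]
with $g_l$ continuous. For $T\ge1$ and $\tau\in D(\delta)$ we claim that
\[
\Big|\Phi_l-\int_0^Tg_l(t)e^{-t\zeta}dt\Big|\le CTe^{-cl}e^{T(a_l+1-\Re\zeta)} .
\]
If $\Re\zeta\ge a_l+1$, this follows by estimating the integral over $[T,\infty[$. Otherwise each term on the left obeys the bound separately.

Now $\sum_le^{-cl}l^T\le(CT)^T$. So $g=\sum g_l$ converges locally uniformly, and
\begin{equation}\label{lap}
\Big|\frac{F}{\zeta^2}-\int_0^Tg(t)e^{-t\zeta}dt\Big|\le(C_1T)^Te^{-T\Re\zeta},\qquad\tau\in D(\delta),\ T\ge1 .
\end{equation}
The entire function $\int_0^Tg(t)e^{(T-t)\zeta}dt$ has exponential type and is bounded for $\Re\zeta\le0$. By \eqref{lap} and the flatness of $F$, it is bounded on the positive axis. By the Phragm\'en--Lindel\"of principle in the two right quadrants it is constant, and it tends to $0$ as $\zeta\to-\infty$. Thus $g=0$.

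Taking $T=(eC_1|\tau\ln\tau|)^{-1}$ in \eqref{lap} gives $\ln|F(\tau)|\le-c'/|\tau\ln\tau|$ for small $\tau\in D(\delta)$. Since $\int_0dt/(t|\ln t|)=\infty$, the boundary values of $\ln|F|$ on the diameter are not integrable near $0$. For a bounded holomorphic function this forces $F=0$.
\end{proof}

Let $V$ be as in Theorem \ref{thA}. Put $\omega=e^{\beta\w x^{1/2}}$ with $\beta=c/2$, and $X=\omega H^1$. Then $L:X\to\omega^{-1}L^2$ is bounded. Let $\chi_1(r)$ be smooth, equal to $0$ for $r\le2$ and to $1$ for $r\ge3$. We use a parametrix similar to that of \cite[Section 3]{W09}:
\[
\vK(\ka)=\chi_1R_0(\ka)L+(H+\ka_0^2)^{-1}\big((\ka_0^2-\ka^2)(1-\chi)+[\Delta,\chi]\big),
\]
with $\ka_0>0$ large. This is a holomorphic family of compact operators on $X$ for $\Re\ka>0$. If $u\in H^2$ and $Hu=-\ka^2u$, the two terms of $\vK(\ka)u$ are $\chi u$ and $(1-\chi)u$. Hence $\vK(\ka)u=u$.

The operators $\chi_1R_0(\ka_0)$ and $(H+\ka_0^2)^{-1}$ have norm $O(1/\ka_0)$ from $L^2$ to $H^1$. We fix $\ka_0$ so that $\|\vK(\ka_0)\|<1$. By the analytic Fredholm theorem, $1-\vK(\ka)$ is then invertible outside a discrete subset of $\Re\ka>0$.

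Write $\vK(\ka)=A(\ka)-\ln\ka\,\Pi_1$, where $\Pi_1=\chi_1\Pi L$ has finite rank. Thus $A$ is obtained from $\vK$ by replacing $R_0(\ka)$ with $R_0'(\ka)=R_0(\ka)+\ln\ka\,\Pi$. Define $A_l$ by using $\eta_lR_0'(\ka)\eta_l$ instead, where $\eta_l=\eta(r/l^2)$.

\begin{lemma}\label{cont}
Fix $M>0$. Let $\Sigma_l$ be the set of $\ka\in\Lambda$ such that $|\ka|(1+|\arg\ka|)\le M$ and either $|\arg\ka|\le\pi/2$ or $|\Re\ka|\le\beta/(8l)$. Each $A_l$ extends holomorphically to $\Lambda$, has compact values, and has a limit as $|\ka|\to0$ in $\Sigma_l$. Moreover,
\begin{equation}\label{incr}
\|A_l(\ka)-A_{l-1}(\ka)\|_{X\to X}\le Ce^{-\beta l/2},\qquad\ka\in\Sigma_l,\ l\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\ka=e^{ij\pi}\ka'$ with $j\in\mathbb Z$ and $|\arg\ka'|\le\pi/2$. By the continuation formulas for Bessel functions \cite[\S10.34]{NIST}, the kernels \eqref{g} satisfy
\begin{gather*}
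g_\nu(\ka;r,r')=g_\nu(\ka';r,r')+c_{\nu,j}I_\nu(\ka'r)I_\nu(\ka'r'),\\
c_{\nu,j}=-i\pi e^{ij\pi\nu}\,\frac{\sin j\pi\nu}{\sin\pi\nu},
\end{gather*}
with the limiting value at integer $\nu$. Thus $|c_{\nu,j}|\le\pi|j|$ and $c_{0,j}=-i\pi j$. For each of the finitely many $\nu\in\sigma_\infty\cap\,]0,1[$, $c_{\nu,j}$ is bounded in $j$. In $R_0'(\ka)-R_0'(\ka')$, the term $\nu=0$ becomes $-i\pi j\,(I_0(\ka'r)I_0(\ka'r')-1)$.

For $\Re y\ge0$ and $\nu\ge0$,
\[
|I_\nu(y)|\le e^{\Re y}\min\{1,|y/2|^\nu/\Gamma(\nu+1)\}.
\]
The first bound follows from $|J_\nu|\le1$ on the real axis and the Phragm\'en--Lindel\"of principle, and the second from Poisson's integral. In particular $|I_\nu(y)|\le|y|e^{\Re y}$ for all $\nu\ge1$, and $|I_0(y)-1|\le|y|^2e^{\Re y}$. As these bounds are uniform in $\nu$, $\eta_lR_0'\eta_l$ is holomorphic on $\Lambda$.

Let $\ka\in\Sigma_l$ with $|\arg\ka|>\pi/2$. Then $|j\ka|\le M$, and $e^{r\Re\ka'}\le\omega^{1/4}$ for $r\le4l^2$. Therefore, in the operator norm of $L^2(1<r<4l^2)$,
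\[
\|\omega^{-1/2}(R_0'(\ka)-R_0'(\ka'))\omega^{-1/2}\|\le C|\ka|+C\sum_{\nu\in\sigma_\infty\cap]0,1[}|\ka|^{2\nu},
\]
with $C$ independent of $l$. Combined with Lemma \ref{model}(a), this shows that $\omega^{-1/2}R_0'(\ka)\omega^{-1/2}$ is bounded on that space, uniformly in $l$ and $\ka\in\Sigma_l$, and has a limit as $|\ka|\to0$.

The equation $PR_0'(\ka)f=f-\ka^2R_0(\ka)f$ persists under continuation, and $\ka^2\ln\ka\to0$ as $|\ka|\to0$ in $\Sigma_l$. Interior elliptic estimates thus give the same statements with values in $H^2(2<r<3l^2)$. This proves compactness and the existence of the limit. Finally, $\eta_l-\eta_{l-1}$ is supported where $\omega^{-1/2}\le e^{-\beta(l-1)/2}$, which gives \eqref{incr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{high}, it suffices to show that for each $\ka_*\in i\bR$ the operator $1-\vK(\ka)$ is invertible when $\Re\ka>0$ and $\tau=\ka-\ka_*$ is small.

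For $M$ large and $\delta$ small, $\tau\in D(\delta)\cup\Omega_l$ implies $\ka\in\Sigma_l$. (If $\ka_*\ne0$, we project $\tau$ to $\bC$ and take $\arg\ka$ near $\pm\pi/2$.) By Lemma \ref{cont}, $A=\lim A_l$ is continuous and compact up to the imaginary axis. Choose $Q$ of finite rank with $\|A(\ka_*)-Q\|<1/4$. The sets $\Sigma_l$ decrease. So, taking first $l_0$ large and then $\delta$ small, we have
\[
\|A_l(\ka)-Q\|\le1/2,\qquad l\ge l_0,\quad\tau\in D(\delta)\cup\Omega_l .
\]

Let $d=\operatorname{rank}Q+\operatorname{rank}\Pi_1$ and
\[
F(\tau)=\ka^d\det\big(1-(1-A(\ka)+Q)^{-1}(Q-\ln\ka\,\Pi_1)\big),\qquad\tau\in D(\delta).
\]
The zeros of $F$ are the points where $1-\vK$ is not invertible, so $F\not\equiv0$. Define $F^{(l)}$ in the same way with $A_l$ in place of $A$. It is a fixed polynomial in the bounded quantities $\ka$, $\ka\ln\ka$ and finitely many matrix elements of $(1-A_l+Q)^{-1}$. By \eqref{incr}, the series
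\[
F=F^{(l_0)}+\sum_{l>l_0}(F^{(l)}-F^{(l-1)})
\]
satisfies the bounds of Lemma \ref{qa}. Hence $F$ is not flat at $0$.

On the other hand, $F$ has an asymptotic expansion $\sum_\alpha\tau^\alpha p_\alpha(\ln\tau)$ to every order, uniformly in $D(\delta)$. Here the $p_\alpha$ are polynomials and $\alpha$ runs through a locally finite subset of $[0,\infty[$. If $\ka_*=0$, this follows from Lemma \ref{model}(c) and a Neumann series. If $\ka_*\neq0$, then \eqref{incr} and Cauchy's inequalities on discs of radius $c'/l$ show that $A$ is smooth up to the boundary near $\ka_*$, and we use Taylor's formula.

Since $F$ is not flat, there is a smallest $\alpha$ with $p_\alpha\ne0$. Then $F(\tau)=\tau^\alpha(p_\alpha(\ln\tau)+o(1))$, which does not vanish for small $\tau$.
\end{proof}

\begin{rmk}\label{pav}
Let $0<\beta<1/2$ and $E>0$. Pavlov \cite{P2} constructed $v$ with $|v|\le Ce^{-cr^\beta}$ and $h\in\bC$ such that $-d^2/dr^2+v$, with the condition $u'(0)=hu(0)$, has eigenvalues accumulating at $E$. A Darboux transformation carries this example to $\bR^3$.

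For large $M$, the solution of $y''=(v+M^2)y$, $y(0)=1$, $y'(0)=h$, is $(1+O(1/M))\cosh Mr$, and $\sigma=y'/y$ tends to $M$. From $(\sigma-M)'+(\sigma+M)(\sigma-M)=v$ we get $\sigma'=O(e^{-cr^\beta})$. The map $u\mapsto(u'-\sigma u)/r$ sends Pavlov's eigenfunctions to radial eigenfunctions of $-\Delta+(v-2\sigma')(|x|)$ with the same eigenvalues.
\end{rmk}

\section{Eigenvalues created by a small perturbation}

In this section $H(\la)=H_1-\la U$, where $U=O(r^{-\rho})$ is any complex potential satisfying \eqref{loc}, and $N(\la)$ is the number of its eigenvalues. We assume that
\begin{equation}\label{nd}
(Uu,v)\ \text{is nondegenerate on $\ker H_1$ and on each $\vN_\nu$, $0\le\nu\le1$.}
\end{equation}
Each $\vN_\nu^+$ is one of these spaces. Let $\mathcal M_\nu$ be its orthogonal complement in $\vN_\nu$ for this form. Then $\vN$ is the orthogonal direct sum of the $\mathcal M_\nu$ and $\ker H_1$. We call the summands \emph{blocks}.

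The map $u\mapsto Y=\lim e^{\nu t}u^\sharp(t)$ is injective on $\mathcal M_\nu$. Its range is the image of $\vN_\nu$, which is stable under conjugation. Choose in $\mathcal M_\nu$ a basis of functions $\phi_j$ whose limits $Y_j$ are real and orthonormal, and put $\nu_j=\nu$. In $\ker H_1$ choose a real orthonormal basis, and put $\nu_j=1$, $Y_j=0$. We obtain a basis $\phi_1,\dots,\phi_m$ of $\vN$ in which $(U\phi_i,\phi_j)$ is block diagonal. Let $b_1,\dots,b_m\ne0$ be the eigenvalues of this matrix, listed block by block.

With principal branches and $\gamma_\nu=2^{1-2\nu}\Gamma(1-\nu)/\Gamma(\nu)$, define $d_j$ and $\ka_j$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{block of }\phi_j&d_j(\ka)&\ka_j(\la)\\\hline
\mathcal M_0&1/\ln(1/\ka)&\text{not needed}\\
\mathcal M_\nu,\ 0<\nu<1&\gamma_\nu\ka^{2\nu}&(\la b_j/\gamma_\nu)^{1/(2\nu)}\\
\mathcal M_1&\ka^2\ln(1/\ka)&(2\la b_j/|\ln\la|)^{1/2}\\
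\ker H_1&\ka^2&(\la b_j)^{1/2}
\end{array}
\]
Put $J_+=\{j:|\arg b_j|<\pi\nu_j\}$ and $J_0=\{j:|\arg b_j|=\pi\nu_j\}$.

\begin{theorem}\label{gen}
Assume \eqref{nd}. As $\la\to0_+$, $H(\la)$ has $N_-$ eigenvalues tending to the negative eigenvalues of $H_1$, and one eigenvalue $-\ka_j(\la)^2(1+o(1))$ for each $j\in J_+$, counted with multiplicity. If $J_0=\emptyset$ there are no others, so that
\[
N(\la)=N_-+\#J_+ .
\]
In general, any other eigenvalues $-\ka^2$ satisfy
\[
|\ka|+\min_{j\in J_0}|d_j(\ka)/\la-b_j|\to0 .
\]
\end{theorem}

As in \cite{W09}, we reduce the problem to an $m\times m$ matrix. We compute this matrix from approximate eigenfunctions, by a formula whose error is quadratic. No expansion of the resolvent is needed, which is why $\rho>2$ suffices.

Choose real $f_1,\dots,f_m\in C_0^\infty$ such that the matrix $((f_i,\phi_j))$ is invertible. Put $Tc=\sum c_jf_j$ for $c\in\bC^m$, and $\widetilde H=H_1+TT^t$.

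\begin{lemma}\label{aux}
For $\delta$ and $\la\ge0$ small and $\ka\in D(\delta)$, the inverse $\widetilde R=(\widetilde H-\la U+\ka^2)^{-1}$ exists and is uniformly bounded from $L^{2,s}$ to $H^{2,-s}$.
\end{lemma}

\begin{proof}
The operator is Fredholm of index zero from $H^2$ to $L^2$, and $U:H^{2,-s}\to L^{2,s}$ is bounded. In view of \eqref{ell}, it suffices to prove $\|u\|_{-s}\le C\|(\widetilde H+\ka^2)u\|_s$ for $u\in H^2$.

If this fails, there are $\ka_l\to0$ and $u_l$ with $\|u_l\|_{-s}=1$ such that $g_l=(\widetilde H+\ka_l^2)u_l\to0$ in $L^{2,s}$. By \eqref{ell} we may assume that $u_l\to u$ weakly in $H^{2,-s}$. By \eqref{L} and \eqref{left},
\[
\chi u_l=G(\ka_l)F_l,\qquad F_l=\chi(g_l-TT^tu_l)+Lu_l ,
\]
and $F_l$ converges in $L^{2,s}$ to some $F$. Lemma \ref{model}(b) shows that $u_l\to u$ in $L^{2,-s}$. So $\|u\|_{-s}=1$, $\widetilde Hu=0$ and $\chi u=G(0)F$. From the kernel of $G(0)$, for large $t$,
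\[
\|u^\sharp(t)\|\le C\int_0^\infty(1+t')e^{2t'}\|F^\sharp(t')\|\,dt'\le C\|F\|_s .
\]

Thus Lemma \ref{asym} applies to $u$, and $\partial_tu^\sharp\to0$. The boundary terms at infinity in Green's formula vanish, so $(\phi_j,H_1u)=0$ for all $j$. Since $H_1u=-TT^tu$, this gives $T^tu=0$. Then $u\in\vN$, and $u=0$ by the choice of the $f_j$. This is a contradiction.
\end{proof}

Let $E=E(\ka,\la)=1-T^t\widetilde RT$. By the Weinstein--Aronszajn formula \cite[IV.6]{Ka}, the algebraic multiplicity of $-\ka^2$ as an eigenvalue of $H(\la)$, for $\ka\in D(\delta)$, is the order of $\ka$ as a zero of $\det E$.

Let $\Psi=(\psi_1,\dots,\psi_m)$ be any functions in $H^2$. Put $\vE_j=(H(\la)+\ka^2)\psi_j$ and $S=T^t\Psi$. Then $\widetilde RTS=\Psi-\widetilde R\vE$, so $ES=T^t\widetilde R\vE$. Since $\widetilde R^t=\widetilde R$, the symmetric matrix $M=S^tES$ has entries
\begin{equation}\label{M}
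M_{ij}=(\psi_i,\vE_j)-(\vE_i,\widetilde R\vE_j).
\end{equation}
The $\psi_j$ serve only to estimate $E$, and need not be holomorphic in $\ka$.

\begin{lemma}\label{quasi}
Put $\mu_j=|\ka|^{\nu_j+\ep}$ if $\nu_j>0$ and $\mu_j=1/|\ln|\ka||$ if $\nu_j=0$, so that $\mu_j=o(|d_j|^{1/2})$. There are $\psi_j\in H^2$, equal to $\phi_j$ for $r\le R$, such that $e_j=(H_1+\ka^2)\psi_j$ satisfies
\begin{gather}
\|\psi_j-\phi_j\|_{-s}+\|e_j\|_s=O(\mu_j),\label{q1}\\
(\psi_i,e_j)=\delta_{ij}d_j(\ka)+o(|d_id_j|^{1/2}),\label{q2}
\end{gather}
as $\ka\to0$, uniformly in $\Re\ka>0$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_j$, $\eta_\ka=\eta(|\ka|r)$, and
\begin{gather*}
h_j^\ka=r^{-a}\frac{K_\nu(\ka r)}{K_\nu(\ka)}Y_j,\qquad h_j^0=r^{-a-\nu}Y_j,\\
\varphi_j=\phi_j-\chi h_j^0,\qquad\xi_j=(1-\eta_\ka)\varphi_j .
\end{gather*}
Then $(P+\ka^2)h_j^\ka=0$ for $r>0$. Define
\[
\psi_j=\chi h_j^\ka+\eta_\ka\varphi_j=\phi_j+\chi(h_j^\ka-h_j^0)-\xi_j .
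\]
A direct computation gives
\begin{align*}
e_j&=([-\Delta,\chi]+\chi W)(h_j^\ka-h_j^0)-H_1\xi_j+\ka^2\eta_\ka\varphi_j,\\
H_1\xi_j&=[\Delta,\eta_\ka]\varphi_j-(1-\eta_\ka)Wh_j^0 .
\end{align*}

\emph{Proof of \eqref{q1}.} By Lemma \ref{asym}, $\varphi_j^\sharp$ and its derivative are $O(e^{-(\nu+4\ep)t})$. For $f$ supported in $r>1$ we have $\|f\|_{\pm s}^2\asymp\int e^{2(1\pm s)t}\|f^\sharp\|^2dt$. Hence
\begin{equation}\label{tail}
\|\xi_j\|_{-s}+\|H_1\xi_j\|_s+\|\ka^2\eta_\ka\varphi_j\|_s=O(|\ka|^{\nu+2\ep}).
\end{equation}
By \eqref{bes}, for $r\ge1$,
\begin{equation}\label{ratio}
|K_\nu(\ka r)/K_\nu(\ka)|\le C\max(r^{-\nu},|\ka|^\nu).
\end{equation}

We claim that $\varrho(r)=K_\nu(\ka r)/K_\nu(\ka)-r^{-\nu}$ is $O(\mu_jr^\ep)$ for $r\ge1$. For $|\ka|r\le1$, use $y^\nu K_\nu(y)=c_\nu+O(|y|^{\nu+\ep})$ if $\nu>0$, and $K_0(y)=-\ln y+O(1)$. For $|\ka|r\ge1$, use \eqref{ratio}. By the differential equation for $\varrho$, we also have $\varrho'=O(\mu_j)$ on $[R,R+1]$. Since $s>1+\ep$ and $s+1+\ep<\rho$, these bounds and \eqref{tail} give \eqref{q1}.

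\emph{Proof of \eqref{q2}.} The function $\psi_j$ decays exponentially and $H_1\phi_i=0$. So
\[
(\psi_i,e_j)=(\phi_i,e_j)+O(\mu_i\mu_j)=\ka^2(\phi_i,\psi_j)+O(\mu_i\mu_j).
\]
Split $\phi_i=\chi h_i^0+\eta_\ka\varphi_i+\xi_i$. By \eqref{ratio}, the restriction of $\psi_j$ to $\{|\ka|r\ge1\}$ is $O(|\ka|^{\nu_j})$ in $L^{2,-s}$. Thus \eqref{tail} gives
\[
\ka^2(\xi_i,\psi_j)=(\xi_i,e_j)-(H_1\xi_i,\psi_j)=O(\mu_i\mu_j).
\]
It remains to evaluate $\ka^2(\chi h_i^0+\eta_\ka\varphi_i,\chi h_j^\ka+\eta_\ka\varphi_j)$. If $\phi_i$ and $\phi_j$ both lie in $\ker H_1$, this is $\ka^2(\delta_{ij}+o(1))$, as required.

Otherwise $|\ka|^2=o(|d_id_j|^{1/2})$. The terms containing $\varphi_i$ or $\varphi_j$ are then bounded by
\[
C|\ka|^2\Big(1+\int_1^{2/|\ka|}r^{1-\nu_i-\nu_j-4\ep}dr\Big)=O(|\ka|^2+\mu_i\mu_j).
\]
Finally, $\int_1^\infty r^{1-\nu}K_\nu(\ka r)dr=K_{1-\nu}(\ka)/\ka$, so that
\[
\ka^2(\chi h_i^0,\chi h_j^\ka)=\Big(\int_{\bS^{n-1}}Y_iY_j\Big)\frac{\ka K_{1-\nu}(\ka)}{K_\nu(\ka)}+O(|\ka|^2).
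\]
For resonant $\phi_j$ the last quotient is $d_j(\ka)(1+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
\emph{The determinant.} We have $\vE_j=e_j-\la U\psi_j$ and $\|\vE_j\|_s=O(\mu_j+\la)$. By \eqref{M} and the last two lemmas, as $|\ka|+\la\to0$,
\[
M_{ij}=\delta_{ij}d_j-\la(U\phi_i,\phi_j)+o(1)\,(|d_i|+\la)^{1/2}(|d_j|+\la)^{1/2}.
\]
Also $(\det S)^2\to c_0\ne0$. Divide the $j$th row and the $j$th column by $(|d_j|+\la)^{1/2}$, and recall that $d_j$ is the same throughout a block. We obtain
\begin{equation}\label{det}
c_0\det E=\prod_j(d_j(\ka)-\la b_j)+o(1)\prod_j(|d_j(\ka)|+\la).
\end{equation}

\emph{Location of the zeros.} Take a sequence of zeros with $|\ka|+\la\to0$. By \eqref{det}, along a subsequence $d_j(\ka)/\la\to b_j$ for some $j$. Since $|\arg d_j(\ka)|\le\pi\nu_j+o(1)$, we have $j\in J_+\cup J_0$. If $j\in J_+$, the table gives $\ka/\ka_j(\la)\to1$. (For $\mathcal M_1$, note first that $2\ln|\ka|/\ln\la\to1$.)

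Fix a small $\vartheta>0$. It follows that, for $\delta$ and $\la$ small, every zero in $D(\delta)$ either lies in one of the discs
\[
\Delta_j=\{|\ka/\ka_j(\la)-1|<\vartheta\},\qquad j\in J_+,
\]
or satisfies $|d_j(\ka)/\la-b_j|<1$ for some $j\in J_0$. The zeros outside the discs therefore tend to $0$ with $\la$. Applying the preceding paragraph to them, we see that they satisfy the last assertion of the theorem.

\emph{Number of zeros.} The discs $\Delta_j$ lie in $D(\delta)$. Two of them coincide if the block and the value $b_j$ are the same, and are disjoint otherwise. Put $\ka=y\ka_j(\la)$ with $|y-1|\le\vartheta$, and let $\la\to0$. Uniformly in $y$, $d_i(\ka)/\la$ tends to $\infty$ for blocks of smaller order than that of $\phi_j$, to $b_jy^{2\nu_j}$ for the block of $\phi_j$, and to $0$ for the later blocks, $\ker H_1$ being the last.

Divide \eqref{det} by $d_i(\ka)$ for each $i$ of the first kind, and by $\la$ for every other $i$. The result is holomorphic in $y$ and converges uniformly to a nonzero multiple of $\prod_i(b_jy^{2\nu_j}-b_i)$, where $i$ runs over the block of $\phi_j$. By Hurwitz's theorem, $\Delta_j$ contains as many zeros as there are $i$ in this block with $b_i=b_j$, and $y\to1$ for these zeros.

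\emph{The region $|z|\ge\delta^2$.} $H_1$ is a finite rank perturbation of $\widetilde H$, which has no spectrum in $]-\delta^2,0[$. So $N_-<\infty$, and we may assume that $H_1$ has no eigenvalue in $[-\delta^2,0[$. By analytic perturbation theory, small discs around its negative eigenvalues contain exactly $N_-$ eigenvalues of $H(\la)$. By Lemma \ref{high}, all eigenvalues of $H(\la)$, $\la\le1$, lie in a fixed disc.

The operator $H_1$ has no positive eigenvalue, by Kato's theorem \cite{K59} and unique continuation \cite{ABG,JK}. Hence $(H_1-z)^{-1}:L^{2,s}\to H^{2,-s}$ is continuous up to $]0,\infty[$ from both sides \cite[Theorem 4.2]{Ag}. On the remaining bounded set of $z$, an eigenfunction of $H(\la)$ would thus satisfy $\|u\|_{H^{2,-s}}\le C\la\|Uu\|_s\le C'\la\|u\|_{H^{2,-s}}$. This is impossible for small $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(a)]
Take $U=iV_2$. Under \eqref{loc}, a solution of $H_1u=0$ that vanishes on an open set is zero \cite{ABG,JK}. So $\int V_2|u|^2>0$ for $0\ne u\in\vN$. Hence \eqref{nd} holds, the $\phi_j$ are real, and $\arg b_j=\pi/2$ for every $j$. Thus $J_+=\{j:\nu_j>1/2\}$ and $J_0=\{j:\nu_j=1/2\}$, and Theorem \ref{gen} gives the result.
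\end{proof}

\section{The resonance in dimension three}

Let the hypotheses of Theorem \ref{thB}(b) hold. Then $\phi_1=\phi$, $d_1=\ka$, $b_1=ib$, and $\phi_2,\dots,\phi_m$ span $\ker H_1$. The approximate zero $\ka=i\la b$ lies on the boundary of the half-plane, so the next order must be computed. Related second order expansions in dimension one appear in \cite{Go} for selfadjoint operators and in \cite{BHSW} for $V_1=0$.

Here $R_0(\ka)$ is convolution with $e^{-\ka r}/(4\pi r)$. If $F\in L^2$ is $O(r^{-\rho})$ at infinity, then $R_0(0)F$ is continuous and equals $(4\pi r)^{-1}\int F+o(1/r)$. The operator $R_0(0)V_1$ is compact on the space of continuous functions vanishing at infinity, and $1+R_0(0)V_1$ has kernel $\vN$ there. In particular,
\[
\int V_1\phi=-4\pi Y_0,\qquad\int V_1\phi_j=0\ \ (j\ge2),\qquad\w xV_1\phi_j\in L^1\ \ (j\ge1).
\]

The $m$ independent functionals $(V_1\phi_j,\cdot)$ annihilate the range of $1+R_0(0)V_1$, and so they characterize it. Thus $H_1w_1=V_2\phi+bY_0V_1$ has a solution vanishing at infinity, because the right side is orthogonal to every $\phi_j$. Adding a multiple of $\phi$ makes $w_1=o(1/r)$. Then $w=w_1-bY_0$ solves \eqref{corr}, and two solutions differ by an element of $\ker H_1$.

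\begin{proof}[Proof of Theorem \ref{thB}(b)]
Put $g=i\la$. By Theorem \ref{gen}, $N(\la)-N_1$ counts zeros of $\det E$ with $\ka=gb+o(\la)$. We work along an arbitrary sequence with $\la\to0$, $\Re\ka>0$ and $\ka=gb+o(\la)$. Let
\[
F_0=-V_1\phi,\qquad F=F_0+g(V_2\phi-V_1w).
\]
Then $R_0(0)F=\phi+g(w+bY_0)$ and $\int F=4\pi Y_0$. In \eqref{M} we keep $\psi_2,\dots,\psi_m$ and take $\psi_1=R_0(\ka)F$. Then
\begin{gather*}
\psi_1=\phi+gw+v,\qquad v=(gb-\ka)Y_0+\varrho_\ka*F,\\
\varrho_\ka(x)=\frac{e^{-\ka r}-1+\ka r}{4\pi r},\qquad\vE_1=(V_1-gV_2)v-g^2V_2w .
\end{gather*}

We have $|\varrho_\ka|\le C|\ka|\min(1,|\ka|r)$ and $\varrho_\ka/\ka^2\to r/(8\pi)$. So $v/\la$ is uniformly bounded and tends to zero pointwise, and $S$ has the same limit as before. Since $V_1,V_2\in L^1\cap L^{2,s}$, dominated convergence gives $\|\vE_1\|_{L^1}+\|\vE_1\|_s=o(\la)$. Moreover $\|\psi_1-\phi\|_{L^\infty}=O(\la)$, and $\|\psi_j-\phi_j\|_{-s}+\|\vE_j\|_s=O(\la)$ for $j\ge2$. Hence, for every $j$,
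\[
M_{j1}=(\phi_j,\vE_1)+o(\la^2)=(V_1\phi_j,v)-g^2(V_2\phi_j,w)+o(\la^2).
\]
Again by dominated convergence,
\[
(V_1\phi_j,v)=(gb-\ka)Y_0\int V_1\phi_j+\frac{\ka^2}{8\pi}\big(V_1\phi_j,|x|*F_0\big)+o(\la^2).
\]
Since $g^2=-\la^2$ and $\ka^2=-b^2\la^2+o(\la^2)$, we find
\[
M_{11}=\ka-i\la b-\Theta\la^2+o(\la^2),\qquad M_{1j}=M_{j1}=O(\la^2)\quad(j\ge2).
\]
The matrix $\la^{-1}(M_{ij})_{i,j\ge2}$ has an invertible limit. Taking the Schur complement gives, with a constant $c_1\neq0$,
\[
\det E=c_1\la^{m-1}(1+o(1))\big(\ka-i\la b-\Theta\la^2+o(\la^2)\big).
\]

Every zero under consideration is therefore $i\la b+\Theta\la^2+o(\la^2)$. If $\Theta<0$, this contradicts $\Re\ka>0$, so there is none. If $\Theta>0$, the disc $|\ka-i\la b-\Theta\la^2|\le\Theta\la^2/2$ lies in the right half-plane and contains exactly one zero, by Rouch\'e's theorem. The formula for the eigenvalue follows from $z=-\ka^2$. The next remark shows that both signs occur.
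\end{proof}

\begin{rmk}\label{ex}
Let $f$ be smooth and concave on $[0,\infty[$, with $f(r)=r$ near $0$ and $f=1$ for $r\ge2$. Put $V_1=f''/f\in C_0^\infty(\bR^3)$. Then $\phi=Y_0f/r$ is a positive resonant state. The identity $(H_1u,\bar u)=\int\phi^2|\nabla(u/\phi)|^2$ shows that $N_1=0$.

Let $0\le V_2\in C_0^\infty$ be radial with $b=1$, and put $B(r)=\int_0^rV_2f^2$. Then $w=\phi y$, where $y'=-B/f^2$ and $y=-r$ for large $r$. Integration by parts gives $(V_2\phi,w)=\int_0^\infty(B^2/f^2-1)\,dr$. The function $h=(8\pi)^{-1}|x|*F_0$ solves $\Delta h=\phi$ and equals $Y_0r/2+{\rm const}/r$ for large $r$. By Green's formula, the first term of \eqref{Theta} is $(h,\Delta\phi)=\int_0^\infty(f^2-1)\,dr$. Thus
\[
\Theta=\int_0^\infty\Big(f^2-\frac{B^2}{f^2}\Big)dr .
\]

If $V_2$ is supported in $r>2$, then $\Theta>0$ and $N(\la)=1$. If it is supported in $r<r_0$, then $\Theta\le2-\int_{r_0}^2f^{-2}dr$. This is negative for small $r_0$, and then $N(\la)=0$. In both cases the sign condition $(V_1,\phi)(V_2,\phi)<0$ of \cite[Theorem 1.2]{W09} holds. The discrepancy comes from a remainder $O(|z|)$ in the proof given there, which at the order $1/2$ is as large as the term $\Theta\la^2$.
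\end{rmk}

\appendix
\section{The resolvent of the model operator}

For $\nu\in\sigma_\infty$ let $\pi_\nu$ be the projection onto the corresponding angular eigenspace. The radial kernel of $R_0(\ka)\pi_\nu$, for the measure $r^{n-1}dr$, is $(rr')^{-a}g_\nu$, where
\begin{equation}\label{g}
g_\nu(\ka;r,r')=I_\nu(\ka r_<)K_\nu(\ka r_>),
\end{equation}
$r_<=\min(r,r')$ and $r_>=\max(r,r')$. Let $\Pi$ be the finite rank operator with kernel $(rr')^{-a}\pi_0$, with $\Pi=0$ if $0\notin\sigma_\infty$.

On $\{r>1\}$, let $G(\ka)$ be obtained from $R_0(\ka)$ by replacing $g_0$ with the Dirichlet kernel
\[
\tilde g_0(r,r')=g_0(r,r')-\frac{g_0(r,1)\,g_0(1,r')}{g_0(1,1)} .
\]
If $v\in H^2$ vanishes for $r<2$, then on $\{r>1\}$
\begin{equation}\label{left}
v=R_0(\ka)(P+\ka^2)v=G(\ka)(P+\ka^2)v .
\end{equation}

For $\Re y\ge0$ and fixed $\nu$ we have the standard bounds \cite[Chapter 10]{NIST}
\begin{equation}\label{bes}
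\begin{aligned}
|I_\nu(y)|&\le C|y|^\nu\w y^{-\nu-1/2}e^{\Re y},\\
|K_\nu(y)|&\le C|y|^{-\nu}\w y^{\nu-1/2}e^{-\Re y},
\end{aligned}
\end{equation}
with an additional factor $1+\ln_+(1/|y|)$ for $K_0$. Part (c) below is a weak form of Wang's expansion (\cite{W06}, \cite[Appendix A]{W09}), and the multiplier in the proof is that of \cite{BPST}.

\begin{lemma}\label{model}
Consider operators from $L^{2,s}(r>1)$ to $L^{2,-s}(r>1)$.

{\rm(a)} For $s>1$, $R_0(\ka)+\ln\ka\,\Pi$ extends norm continuously to $\Re\ka\ge0$.

{\rm(b)} For $s>1$, $G(\ka)$ has a norm limit $G(0)$ as $\ka\to0$, $\Re\ka>0$. In its kernel, $g_\nu$ is replaced by $(r_</r_>)^\nu/(2\nu)$ for $\nu>0$, and $\tilde g_0$ by $\ln r_<$.

{\rm(c)} For every integer $N\ge1$ and $s$ large, as $\ka\to0$ with $\Re\ka>0$,
\[
R_0(\ka)+\ln\ka\,\Pi=B_0+\sum_{0<\alpha\le N}\ka^\alpha(B_\alpha+\ln\ka\,B_\alpha')+O(|\ka|^N).
\]
Here $\alpha$ runs through the numbers $2j$ and $2\nu+2j$, with $j\ge0$ an integer and $\nu\in\sigma_\infty$. The expansion also holds with values in $H^{2,-s}(r>2)$.
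\end{lemma}

\begin{proof}
Let $\nu>1$, $\gamma=\nu^2-1/4$, $\sigma=\Re\ka>0$ and $f\in C_0^\infty(]0,\infty[)$. Let $u\in L^2$ solve $-u''+\gamma r^{-2}u+\ka^2u=f$. Then $v=e^{\ka r}u$ solves $-v''+2\ka v'+\gamma r^{-2}v=e^{\ka r}f$. Multiply by $re^{-2\sigma r}\bar v'$, integrate and take real parts:
\[
\frac12\int_0^\infty(1+2\sigma r)e^{-2\sigma r}\Big(|v'|^2+\gamma\frac{|v|^2}{r^2}\Big)dr\le\|rf\|\,\|e^{-\sigma r}v'\| .
\]
Hence $\gamma\|u/r\|^2\le\|rf\|^2$, that is,
\begin{equation}\label{unif}
\|r^{-1}R_0(\ka)\pi_\nu r^{-1}\|\le(\nu^2-1/4)^{-1/2}.
\end{equation}

The right side tends to zero as $\nu\to\infty$, so it suffices to prove (a) and (b) for each $\nu$ separately. By \eqref{bes}, $|g_\nu|\le C_\nu$ if $\nu>0$. For $\nu=0$, treating $|\ka|r_>\le1$ and $|\ka|r_>\ge1$ separately gives $|g_0+\ln\ka|\le C(1+\ln r_>)$ for bounded $\ka$. Also $g_0+\ln\ka\to{\rm const}-\ln r_>$ as $\ka\to0$. It follows that $|\tilde g_0|\le C(1+\ln r_>)^2$ for small $\ka$, and $\tilde g_0\to\ln r_<$. Dominated convergence in the Hilbert--Schmidt norm proves (a) and (b).

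For (c), on the components with $\nu>2N+3$ we write
\[
R_0(\ka)=\sum_{j<N}(-\ka^2)^jR_0(0)^{j+1}+(-\ka^2)^NR_0(\ka)R_0(0)^N .
\]
The terms are estimated by \eqref{unif} and by the bound
\[
\|r^{\beta-1}R_0(0)\pi_\nu r^{-\beta-1}\|\le(\nu^2-\beta^2)^{-1},\qquad|\beta|<\nu,
\]
which is Young's inequality in the variable $\ln r$.

For each of the finitely many other $\nu$, insert the ascending series of $I_\nu$ and $K_\nu$ in \eqref{g}, and keep the terms of degree at most $N$ in $\ka$. The remainder is $O(|\ka|^Nr_>^{N+1})$. For $|\ka|r_>\le1$ this follows from the series. For $|\ka|r_>\ge1$, the kernel and each term kept obey this bound separately.

Finally, apply $P$ to the expansion and compare with $PR_0(\ka)=1-\ka^2R_0(\ka)$. Interior elliptic estimates then give the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
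\bibitem{ABG} W. O. Amrein, A. M. Berthier, V. Georgescu, $L^p$-inequalities for the Laplacian and unique continuation, Ann. Inst. Fourier 31 (1981), 153--168.
\bibitem{BHSW} J. Behrndt, M. Holzmann, P. Siegl, N. Weber, Weak coupling for Schr\"odinger operators with complex potentials, arXiv:2512.01941.
\bibitem{Bo} S. B\"ogli, Schr\"odinger operator with non-zero accumulation points of complex eigenvalues, Comm. Math. Phys. 352 (2017), 629--639.
\bibitem{BFV} A. Borichev, R. L. Frank, A. Volberg, Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials, arXiv:1811.05591.
\bibitem{BPST} N. Burq, F. Planchon, J. Stalker, A. S. Tahvildar-Zadeh, Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay, Indiana Univ. Math. J. 53 (2004), 1665--1680.
\bibitem{CDG} T. J. Christiansen, K. Datchev, C. Griffin, Persistence and disappearance of negative eigenvalues in dimension two, arXiv:2401.04622.
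\bibitem{Fr} R. L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials, Bull. Lond. Math. Soc. 43 (2011), 745--750.
\bibitem{FLS} R. L. Frank, A. Laptev, O. Safronov, On the number of eigenvalues of Schr\"odinger operators with complex potentials, J. Lond. Math. Soc. 94 (2016), 377--390.
\bibitem{Ga} R. R. Gadyl'shin, On local perturbations of Schr\"odinger operator on plane, arXiv:math-ph/0208025.
\bibitem{Go} Yu. Golovaty, Eigenvalues of Schr\"odinger operators near thresholds: two term approximation, arXiv:1909.00468.
\bibitem{Il} Yu. S. Ilyashenko, \emph{Finiteness theorems for limit cycles}, Amer. Math. Soc., 1991.
\bibitem{JK} D. Jerison, C. E. Kenig, Unique continuation and absence of positive eigenvalues for Schr\"odinger operators, Ann. of Math. 121 (1985), 463--494.
\bibitem{K59} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959), 403--425.
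\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{KRS} C. E. Kenig, A. Ruiz, C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, Duke Math. J. 55 (1987), 329--347.
\bibitem{KS} M. Klaus, B. Simon, Coupling constant thresholds in nonrelativistic quantum mechanics I, Ann. Physics 130 (1980), 251--281.
\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of mathematical functions}, Cambridge Univ. Press, 2010.
\bibitem{P1} B. S. Pavlov, The nonself-adjoint Schr\"odinger operator, Topics in Math. Physics 1, Consultants Bureau, 1967.
\bibitem{P2} B. S. Pavlov, The nonself-adjoint Schr\"odinger operator II, Topics in Math. Physics 2, Consultants Bureau, 1968.
\bibitem{W06} X. P. Wang, Asymptotic expansion in time of the Schr\"odinger group on conical manifolds, Ann. Inst. Fourier 56 (2006), 1903--1945.
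\bibitem{W09} X. P. Wang, Number of eigenvalues for a class of non-selfadjoint Schr\"odinger operators, arXiv:0902.0921.
\bibitem{W11} X. P. Wang, Number of eigenvalues for dissipative Schr\"odinger operators under perturbation, J. Math. Pures Appl. 96 (2011), 409--422.
\end{thebibliography}

\end{document}
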